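\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\conD}{\stackrel{\mathcal D}{\to}}

\begin{document}
\title{Homogeneity tests for unordered pairs:\\ a short proof by profile likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-15mm}

\begin{abstract}
When the two members of a bivariate normal pair carry no labels, only their
minimum and maximum can be recorded. Chen, Li, Qin, and Yu found the null
limiting distributions of four likelihood ratio statistics for testing that the
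two members have the same distribution, together with the convergence rates of
the maximum likelihood estimators. In this paper, we give a simpler,
self-contained proof of all these results. After the data are standardized by
their sample moments, three of the five parameters can be maximized out in
closed form. What remains is an average of $\log\cosh$ terms minus an explicit
function. Consistency follows because $\log\cosh$ is Lipschitz, and its Taylor
polynomial gives one two-sided expansion from which the four limits and all the
rates follow. The parameter space is not restricted to a compact set.
\end{abstract}

\section{Introduction}

Paired measurements sometimes come without a record of which is which. A pair
$(X_{1i},X_{2i})$ is then seen only through $Y_{1i}=\min\{X_{1i},X_{2i}\}$ and
$Y_{2i}=\max\{X_{1i},X_{2i}\}$. Suppose that the pairs, $i=1,\ldots,n$, are
independent, with
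\begin{equation}\label{bn}
\begin{pmatrix}X_{1i}\\X_{2i}\end{pmatrix}\sim
N\left(\begin{pmatrix}\mu_1\\ \mu_2\end{pmatrix},
\begin{pmatrix}\sigma_1^2&\rho\sigma_1\sigma_2\\
\rho\sigma_1\sigma_2&\sigma_2^2\end{pmatrix}\right),
\qquad \sigma_1,\sigma_2>0,\quad |\rho|<1 .
\end{equation}
The homogeneity problem is to test
\begin{equation}\label{hyp}
H_0:(\mu_1,\sigma_1)=(\mu_2,\sigma_2)\quad\mbox{against}\quad
H_a:(\mu_1,\sigma_1)\neq(\mu_2,\sigma_2).
\end{equation}

Homologous chromosomes are the classical source of such data.
\cite{hinkley1973} studied the likelihood ratio test (LRT) when $\rho=0$ and
$\sigma_1=\sigma_2$. \cite{li2011} took a semiparametric approach, and
\cite{dumitrescu2018} a nonparametric one. \cite{clqy} treated the LRT with
both, either, or neither of Hinkley's two restrictions. Their two theorems,
restated in Section~\ref{main}, are our subject.

The difficulty is that the Fisher information is singular under $H_0$. General
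theories for singular problems have been developed by \cite{rotnitzky2000},
\cite{liu2003}, and \cite{ekvall2026}, but they leave consistency and the local
structure of the likelihood to be checked for each model. Related normal mixture
problems are analyzed by \cite{goffinet1992} and \cite{kasahara2015}. The only
proof of the two theorems that we know is that of \cite{clqy}, and our
comparisons refer to its arXiv version. It has three stages. Consistency comes
from a uniform law of large numbers over strips in the plane, separate bounds
for small and large variances, and Wald's theorem. Next, a density ratio is
expanded to fourth order in three parameters, and the sums of its first, second,
and third powers are estimated to bound the log-likelihood from above. Finally,
a further expansion is needed to show that each bound is attained, following the
sandwich method of \cite{chen2001}.

We start instead from an exact formula for the profile likelihood
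(Lemma~\ref{exact}), which shortens each stage. No variance parameter remains,
so consistency needs only the ordinary uniform law on a compact set
(Lemma~\ref{global}). We expand two explicit functions of one variable, so every
random remainder is controlled by finitely many sample moments
(Lemma~\ref{local}). The expansion is an equality, so it serves for both the
upper and the lower bounds.

Several ingredients are borrowed. From \cite{clqy} we take the regression of the
half-difference on the half-sum, the monomials that govern the local behavior,
and the two regimes behind Theorem~\ref{thm2}(b). Eliminating the variance of a
symmetric normal mixture through the second sample moment is a familiar device;
\cite{dwivedi2020} use it in their analysis of the EM algorithm.
\cite{mallik2025} studies profiles of the folded normal likelihood in its
$\log\cosh$ form. Maximizing a quadratic over a limiting cone goes back to
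\cite{chernoff1954}. No result of these papers is used in our proofs.

Section~\ref{main} states the theorems, and Section~\ref{tech} proves them.

\section{Main Results}\label{main}

Write $\btheta=(\mu_1,\mu_2,\sigma_1,\sigma_2,\rho)^\tau$, and let
$\phi(\cdot,\cdot;\btheta)$ be the density in \eqref{bn}. Each observation can
arise from two orderings, so the log-likelihood is
\[
\ell_n(\btheta)=\sum_{i=1}^n
\log\{\phi(Y_{1i},Y_{2i};\btheta)+\phi(Y_{2i},Y_{1i};\btheta)\}.
\]
Under $H_0$, we denote the true mean, standard deviation, and correlation by
$\mu_0$, $\sigma_0$, and $\rho_0$. Throughout, $w_1,w_2,w_3$ are independent
$N(0,1)$ variables, $w^+=\max(w,0)$, and $\chi_0^2$ is the point mass at zero.
The maximum likelihood estimators (MLEs) below exist with probability tending to
one (Lemma~\ref{mle}), and the results hold for any measurable choice of them.

\subsection{Uncorrelated unordered pairs}

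Suppose first that $\rho=0$ is known. Let $\hat\btheta$ maximize $\ell_n$
subject to $\rho=0$. Let $\tilde\btheta$ do so under the additional constraint
$\sigma_1=\sigma_2=\sigma$, and $\check\btheta$ under the additional constraint
$H_0$. The LRT statistics are
\[
R_{n,1}=2\{\ell_n(\tilde\btheta)-\ell_n(\check\btheta)\},\qquad
R_{n,2}=2\{\ell_n(\hat\btheta)-\ell_n(\check\btheta)\}.
\]

\begin{theorem}[\citealp{clqy}]\label{thm1}
Let \eqref{bn} and $H_0$ hold with $\rho_0=0$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] The quantities $(\tilde\mu_j-\mu_0)^2$, $j=1,2$, and
$\tilde\sigma-\sigma_0$ are $O_p(n^{-1/2})$, and
\[
R_{n,1}\conD 0.5\chi_0^2+0.5\chi_1^2 .
\]
\item[(b)] The quantities $(\hat\mu_j-\mu_0)^2$ and $(\hat\sigma_j-\sigma_0)^2$,
$j=1,2$, are $O_p(n^{-1/2})$. With $\bx=(x_1^2,x_2^2,2x_1x_2)^\tau$ and
$\bw=(w_1,w_2,w_3)^\tau$,
\[
R_{n,2}\conD\sup_{x_1,x_2}\{2\bx^\tau\bw-\bx^\tau\bx\}.
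\]
\end{enumerate}
\end{theorem}

\subsection{Correlated unordered pairs}

Now let $\rho$ be unknown. Define $\hat\btheta^*$, $\tilde\btheta^*$, and
$\check\btheta^*$ as above but without the constraint $\rho=0$, and put
\[
R^*_{n,1}=2\{\ell_n(\tilde\btheta^*)-\ell_n(\check\btheta^*)\},\qquad
R^*_{n,2}=2\{\ell_n(\hat\btheta^*)-\ell_n(\check\btheta^*)\}.
\]

\begin{theorem}[\citealp{clqy}]\label{thm2}
Let \eqref{bn} and $H_0$ hold with any $\rho_0\in(-1,1)$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] The quantities $(\tilde\mu_j^*-\mu_0)^2$, $j=1,2$,
$\tilde\sigma^*-\sigma_0$, and $\tilde\rho^*-\rho_0$ are $O_p(n^{-1/4})$, and
\[
R^*_{n,1}\conD 0.5\chi_0^2+0.5\chi_1^2 .
\]
\item[(b)] The quantities $(\hat\mu_j^*-\mu_0)^2$, $\hat\sigma_j^*-\sigma_0$,
$j=1,2$, and $\hat\rho^*-\rho_0$ are $O_p(n^{-1/4})$, and
\[
R^*_{n,2}\conD w_1^2+\max\{(w_2^+)^2,(w_3^+)^2\}.
\]
\end{enumerate}
\end{theorem}

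The proofs express each statistic, up to $o_p(1)$, through the variance ratio
and the three sample moments in \eqref{W} below.

\section{Technical Details}\label{tech}

\subsection{Reparameterization and preparatory lemmas}

Let $Z_{1i}=(X_{1i}+X_{2i})/2$ and $Z_{2i}=(X_{1i}-X_{2i})/2$. Swapping the
members of a pair only changes the sign of $Z_{2i}$. Model \eqref{bn} is
equivalent to
\[
Z_{1i}\sim N(\mu,\sigma_+^2),\qquad
Z_{2i}\mid Z_{1i}\sim N(\beta_0+\beta_1Z_{1i},\eta^2),
\]
with $\mu,\beta_0,\beta_1$ real and $\sigma_+,\eta$ positive. We standardize the
data by setting
\[
S_1=\frac1n\sum_{i=1}^n(Z_{1i}-\bar Z_1)^2,\quad
S_2=\frac1n\sum_{i=1}^nZ_{2i}^2,\quad
u_i=\frac{Z_{1i}-\bar Z_1}{\sqrt{S_1}},\quad
v_i=\frac{Z_{2i}}{\sqrt{S_2}},
\]
where a bar denotes a sample mean. Let $\Pn$ denote averaging over the points
$(u_i,v_i)$, so that $\Pn u=0$ and $\Pn u^2=\Pn v^2=1$. Define
\[
a=\frac{\sqrt{S_2}\,(\beta_0+\beta_1\bar Z_1)}{\eta^2},\qquad
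b=\frac{\sqrt{S_1S_2}\,\beta_1}{\eta^2},\qquad q=a^2+b^2 .
\]
Let $g=(1+\sqrt{1+4q})/2$, so that $g\ge1$ and $g-1=q/g$, and put
\[
\lambda_1=\frac{S_1}{\sigma_+^2},\qquad \lambda_2=\frac{S_2}{g\eta^2}.
\]
Given the data, $\btheta\mapsto(\mu,a,b,\lambda_1,\lambda_2)$ is a bijection
onto $\mathbb R^3\times(0,\infty)^2$. Finally, let
\[
h(x)=2\log\cosh x,\qquad k(x)=x-1-\log x,\qquad
\psi(q)=k(g)+q/g=2(g-1)-\log g,
\]
and
\[
M_n(a,b)=\Pn h\{v(a+bu)\}-\psi(q).
\]
Note that $k(x)\ge(\sqrt x-1)^2$, because $\log x\le2(\sqrt x-1)$. The first
lemma is pure algebra. It identifies $nM_n/2$ as the profile log-likelihood of
$(a,b)$, up to a constant.

\begin{lemma}\label{exact}
Let $L_n(\btheta)=2\{\ell_n(\btheta)-\ell_n(\check\btheta^*)\}$. Then
\begin{equation}\label{identity}
\frac{L_n(\btheta)}{n}=M_n(a,b)-k(\lambda_1)-k(\lambda_2)
-(g-1)\frac{(\lambda_2-1)^2}{\lambda_2}-\frac{(\mu-\bar Z_1)^2}{\sigma_+^2}.
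\end{equation}
The constraint $\sigma_1=\sigma_2$ is $b=0$, the constraint $H_0$ is $a=b=0$,
and the constraint $\rho=0$ is
\begin{equation}\label{rho0}
\lambda_1=\frac{S_1}{S_2}\,g\lambda_2-\frac{b^2}{g\lambda_2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m_i=\beta_0+\beta_1Z_{1i}=\eta^2(a+bu_i)/\sqrt{S_2}$. Adding over the two
signs of $Z_{2i}$ shows that the likelihood of the $i$th pair is proportional to
\[
\frac1{\sigma_+\eta}\exp\left\{-\frac{(Z_{1i}-\mu)^2}{2\sigma_+^2}
-\frac{Z_{2i}^2+m_i^2}{2\eta^2}\right\}\cosh\frac{Z_{2i}m_i}{\eta^2}.
\]
Since $\Pn(a+bu)^2=q$, up to a term free of $\btheta$ the quantity
$2\ell_n(\btheta)/n$ equals
\[
\Pn h\{v(a+bu)\}-k(\lambda_1)-k(g\lambda_2)-\frac{q}{g\lambda_2}
-\frac{(\mu-\bar Z_1)^2}{\sigma_+^2}.
\]
This is the right side of \eqref{identity}, because $q/g=g-1$ gives
\[
k(g\lambda_2)+\frac{q}{g\lambda_2}
=\psi(q)+k(\lambda_2)+(g-1)\Big(\lambda_2-2+\frac1{\lambda_2}\Big).
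\]
We have $\sigma_1^2-\sigma_2^2=4\cov(Z_{1i},Z_{2i})=4\beta_1\sigma_+^2$ and
$\mu_1-\mu_2=2(\beta_0+\beta_1\mu)$, which give the first two constraints. The
right side of \eqref{identity} has maximum zero over $a=b=0$, which identifies
the additive constant. Lastly, $\rho=0$ means $\var(Z_{1i})=\var(Z_{2i})$, that
is, $\sigma_+^2=\eta^2+\beta_1^2\sigma_+^2$. Multiplying by
$S_1/(\sigma_+^2\eta^2)$ gives \eqref{rho0}.
\end{proof}

No constraint involves $\mu$, so all six MLEs have $\mu=\bar Z_1$. From now on
we fix $\mu=\bar Z_1$ and assume that $H_0$ is true.

Let $U_i$ and $V_i$ be $Z_{1i}$ and $Z_{2i}$ standardized by their true means
and variances. Whatever $\rho_0$ is, these are independent $N(0,1)$ variables;
we write $(U,V)$ for a generic pair. We have $u_i=(U_i-\bar U)/\sqrt{D_1}$ and
$v_i=V_i/\sqrt{D_2}$, where $D_1=\overline{(U-\bar U)^2}$ and
$D_2=\overline{V^2}$ are $1+O_p(n^{-1/2})$. The central limit theorem therefore
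gives
\begin{equation}\label{moments}
\Pn u^jv^l=\E(U^jV^l)+O_p(n^{-1/2})\qquad\mbox{for all integers }j,l\ge0 .
\end{equation}
Define
\begin{equation}\label{W}
(W_0,W_1,W_2,W_3)=\sqrt n\left(\frac{1-S_1/S_2}{2},\ \frac{\Pn uv^2}{\sqrt2},\
\frac{\Pn u^2v^2-1}{2},\ \frac{3-\Pn v^4}{\sqrt{24}}\right).
\end{equation}
We use $W_0$ only when $\rho_0=0$, in which case $S_1/S_2=D_1/D_2$. Up to
factors tending to one, the four numerators are
\[
D_2-D_1,\quad \overline{(U-\bar U)(V^2-1)},\quad
\overline{\{(U-\bar U)^2-1\}(V^2-D_2)},\quad 3D_2^2-\overline{V^4}.
\]
These differ by $O_p(n^{-1})$ from the sample means of
\[
V^2-U^2,\quad U(V^2-1),\quad (U^2-1)(V^2-1),\quad -(V^4-6V^2+3),
\]
which are centered and uncorrelated, with variances $4$, $2$, $4$, and $24$.
Hence the $W_j$ converge jointly in distribution to independent $N(0,1)$
variables.

The next two lemmas describe $M_n$ away from the origin and near it. We use the
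standard uniform law of large numbers \citep[Theorem~2]{jennrich1969}: if
$f(\gamma,\xi)$ is measurable in $\xi$, continuous in $\gamma$ on a compact
Euclidean set, and bounded in absolute value by an integrable function of $\xi$,
then its averages over independent copies of $\xi$ converge almost surely to
$\E f(\gamma,\xi)$, uniformly in $\gamma$. The limit is continuous by dominated
convergence.

\begin{lemma}\label{global}
For each $\epsilon>0$ there is a $c>0$ such that, with probability tending to
one, $M_n(a,b)\le-c\sqrt q$ for all $(a,b)$ with $q\ge\epsilon$.
\end{lemma}

\begin{proof}
Write $\delta=q^{-1/2}$, $\omega=\delta(a,b)^\tau$, and $\xi=(V,UV)^\tau$. The
functions $\delta h(\omega^\tau\xi/\delta)$ and $\delta\psi(\delta^{-2})$ extend
continuously to the compact set
$K=\{(\delta,\omega):0\le\delta\le\epsilon^{-1/2},\ \|\omega\|=1\}$, with values
$2|\omega^\tau\xi|$ and $2$ at $\delta=0$. Since $|h'|\le2$, the first is
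$2$-Lipschitz in $\xi$ and bounded by $2\|\xi\|$. Replacing $(u_i,v_i)$ by
$(U_i,V_i)$ thus changes $M_n/\sqrt q$ by at most
$2n^{-1}\sum_i\|(v_i-V_i,\,u_iv_i-U_iV_i)\|=o_p(1)$. By the uniform law,
$M_n/\sqrt q$ converges in probability, uniformly on $K$, to the continuous
function
\[
F(\delta,\omega)=\delta\,[\E h\{V(a+bU)\}-\psi(q)].
\]
It suffices to show that $F<0$ on $K$. At $\delta=0$,
\[
F=2\,\E|V|\;\E|\omega_1+\omega_2U|-2\le2\sqrt{2/\pi}-2<0 .
\]
For $\delta>0$, put $A=a+bU$. The equal mixture of $N(A/g,1/g)$ and
$N(-A/g,1/g)$ has density
\[
r_A(v)=\sqrt g\,\exp\{-(g-1)v^2/2-A^2/(2g)\}\cosh(Av)
\]
with respect to $N(0,1)$, and $F=2\delta\,\E\log r_A(V)$. Almost surely
$A\ne0$, and then $r_A$ is not constant. Jensen's inequality gives $F<0$.
\end{proof}

Let $\bW=(W_1,W_2,W_3)^\tau$ and
\[
\bs=(\sqrt2\,ab,\ b^2,\ a^4/\sqrt6)^\tau,\qquad \bt=\sqrt n\,\bs,\qquad
Q_n(\bt)=2\bt^\tau\bW-\|\bt\|^2 .
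\]

\begin{lemma}\label{local}
There are random variables $C_n=O_p(1)$ such that, for all $(a,b)$ with $q\le1$,
\[
|nM_n(a,b)-Q_n(\bt)|\le C_n\,q\,(\|\bt\|+\|\bt\|^2).
\]
\end{lemma}

\begin{proof}
All order terms in this proof are uniform in $q\le1$. From
$\|\bs\|^2=2a^2b^2+b^4+a^8/6$ we get
\begin{equation}\label{size}
b^2q\le\|\bs\|^2,\qquad q^4=a^8+O(b^2q^3)=O(\|\bs\|^2).
\end{equation}
Integrating the series of $h'(x)=2\tanh x$ and of
$\psi'(q)=1/g=1-q+2q^2-5q^3+\cdots$ gives
\begin{align*}
h(x)&=h_8(x)+O(x^{10}),\qquad
h_8(x)=x^2-\frac{x^4}{6}+\frac{2x^6}{45}-\frac{17x^8}{1260},\\
\psi(q)&=q-\frac{q^2}{2}+\frac{2q^3}{3}-\frac{5q^4}{4}+O(q^5).
\end{align*}
The first remainder bound holds on the whole real line, since
$0\le h(x)\le2|x|$. With $A=a+bU$, it follows from \eqref{moments} that
\begin{equation}\label{split}
M_n(a,b)=\big[\E h_8(VA)-\psi(q)\big]
+\big[\Pn h_8\{v(a+bu)\}-\E h_8(VA)\big]+O_p(q^5).
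\end{equation}

The even moments of $V$ are $1,3,15,105$, so
\[
\E h_8(VA)=q-\tfrac12\E A^4+\tfrac23\E A^6-\tfrac{17}{12}\E A^8 .
\]
Here $\E A^4=q^2+4a^2b^2+2b^4$. Also $\E A^{2j}=q^j+O(b^2q^{j-1})$, because
$\E A^{2j}$ and $q^j$ are forms of degree $j$ in $(a^2,b^2)$ that agree at
$b=0$. By \eqref{size}, the first bracket in \eqref{split} is
\[
-2a^2b^2-b^4-q^4/6+O(b^2q^2+q^5)=-\|\bs\|^2+O(q\|\bs\|^2).
\]

The second bracket is a polynomial in $(a,b)$ with terms of degrees $2,4,6,8$,
whose coefficients are $O_p(n^{-1/2})$ by \eqref{moments}. Its $a^2$ term
vanishes because $\Pn v^2=1$. Its terms in $ab$, $b^2$, and $a^4$ are
\[
2ab\,\Pn uv^2+b^2(\Pn u^2v^2-1)-a^4(\Pn v^4-3)/6=2n^{-1/2}\bs^\tau\bW .
\]
Every other monomial is at most $|b|q^{3/2}$ or $a^4q$ in absolute value, and so
is $O(q\|\bs\|)$ by \eqref{size}. Since $q^5=O(q\|\bs\|^2)$, multiplying
\eqref{split} by $n$ proves the lemma.
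\end{proof}

Call a random sequence of parameter values \emph{local} if $\bt$,
$\sqrt n(\lambda_1-1)$, and $\sqrt n(\lambda_2-1)$ are $O_p(1)$. Along such a
sequence $a^2$ and $b$ are $O_p(n^{-1/4})$, and $0\le g-1\le q=o_p(1)$.
Lemmas~\ref{exact} and~\ref{local} then give
\begin{equation}\label{expansion}
L_n=Q_n(\bt)-\frac n2\{(\lambda_1-1)^2+(\lambda_2-1)^2\}+o_p(1).
\end{equation}
To return to the original parameters, note that $\mu_1$ and $\mu_2$ equal
$\bar Z_1\pm a\sqrt{S_2}/(g\lambda_2)$, and that $(\sigma_1,\sigma_2,\rho)$ is a
smooth function of
\[
(\sigma_+^2,\eta^2,\beta_1)=\left(\frac{S_1}{\lambda_1},\
\frac{S_2}{g\lambda_2},\ \frac{b\sqrt{S_2/S_1}}{g\lambda_2}\right).
\]
As $\bar Z_1$, $S_1$, and $S_2$ are $\sqrt n$-consistent, a local sequence
satisfies
\begin{equation}\label{rates}
(\mu_j-\mu_0)^2=O_p(n^{-1}+a^2),\qquad
|\sigma_j-\sigma_0|+|\rho-\rho_0|=O_p(n^{-1/2}+a^2+|b|).
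\end{equation}

\begin{lemma}\label{mle}
Under the assumptions of either theorem, its three MLEs exist with probability
tending to one, and they are local.
\end{lemma}

\begin{proof}
Since $k(x)\to\infty$ as $x\to0$ or $\infty$, Lemmas~\ref{exact}
and~\ref{global} show that, with probability tending to one, $L_n$ has compact
upper level sets in $(a,b,\lambda_1,\lambda_2)\in\mathbb R^2\times(0,\infty)^2$.
The constraint sets are closed in this space, so the maxima are attained.

The true parameter, with $\mu$ replaced by $\bar Z_1$, satisfies the constraints
and is local. By \eqref{identity} and \eqref{expansion}, each MLE therefore has
$nM_n\ge L_n\ge-O_p(1)$. Lemma~\ref{global} forces $q=o_p(1)$, and
Lemma~\ref{local} then gives $\{1+o_p(1)\}\|\bt\|^2\le O_p(1)(1+\|\bt\|)$. Thus
$\bt=O_p(1)$ and $nM_n=O_p(1)$. Finally,
$n(\sqrt{\lambda_j}-1)^2\le nk(\lambda_j)\le nM_n-L_n=O_p(1)$ for $j=1,2$.
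\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Using $g-1=q/g$, we can write the constraint \eqref{rho0} as
\[
\lambda_1-\lambda_2=\frac{a^2\lambda_2}{g}
+\frac{b^2}{g}\Big(\lambda_2-\frac1{\lambda_2}\Big)-2n^{-1/2}W_0\,g\lambda_2 .
\]
Whenever $\bt$ and $\sqrt n(\lambda_2-1)$ are $O_p(1)$, this gives
\begin{equation}\label{gap}
\lambda_1-\lambda_2=a^2\{1+o_p(1)\}-2n^{-1/2}W_0+o_p(n^{-1/2}).
\end{equation}
Every local sequence with $\rho=0$ therefore has $a^2=O_p(n^{-1/2})$. The stated
rates follow from Lemma~\ref{mle} and \eqref{rates}, with $b=0$ in (a) and
$b=O_p(n^{-1/4})$ in (b).

Put $x_1=n^{1/4}a/\sqrt2$, $x_2=n^{1/4}b$, and $\bw_n=(W_0,W_2,W_1)^\tau$. Along
a local sequence with $\rho=0$, we have $\bt=(2x_1x_2,\,x_2^2,\,o_p(1))^\tau$
and $\sqrt n(\lambda_1-\lambda_2)/2=x_1^2-W_0+o_p(1)$. Since
\[
2\{(\lambda_1-1)^2+(\lambda_2-1)^2\}
=(\lambda_1-\lambda_2)^2+(\lambda_1+\lambda_2-2)^2,
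\]
the expansion \eqref{expansion} becomes
\begin{equation}\label{expansion0}
L_n=2\bx^\tau\bw_n-\bx^\tau\bx-W_0^2-\frac n4(\lambda_1+\lambda_2-2)^2+o_p(1).
\end{equation}
For $\check\btheta$, $\tilde\btheta$, and $\hat\btheta$, the point $(x_1,x_2)$
is confined to $G=\{(0,0)\}$, $\mathbb R\times\{0\}$, and $\mathbb R^2$,
respectively. We claim that at each of these MLEs
\begin{equation}\label{max0}
L_n=\max_{(x_1,x_2)\in G}\{2\bx^\tau\bw_n-\bx^\tau\bx\}-W_0^2+o_p(1).
\end{equation}
The upper bound is immediate from \eqref{expansion0}. For the lower bound, take
a maximizing $(x_1,x_2)$; it satisfies $\|\bx\|\le2\|\bw_n\|=O_p(1)$. Set
$\lambda_2=1-n^{-1/2}(x_1^2-W_0)$ and define $\lambda_1$ by \eqref{rho0}. By
\eqref{gap}, $\lambda_1+\lambda_2-2=o_p(n^{-1/2})$. This sequence is thus local,
and feasible with probability tending to one, so \eqref{expansion0} gives the
lower bound.

Taking differences in \eqref{max0}, we obtain
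\[
R_{n,1}=(W_0^+)^2+o_p(1),\qquad
R_{n,2}=\sup_{x_1,x_2}\{2\bx^\tau\bw_n-\bx^\tau\bx\}+o_p(1).
\]
The supremum equals $\|\bw_n\|^2-\inf_{x_1,x_2}\|\bw_n-\bx\|^2$, which is
continuous in $\bw_n$. Both limits now follow from $\bw_n\conD\bw$. \qed

\subsection{Proof of Theorem \ref{thm2}}

The rates follow from Lemma~\ref{mle} and \eqref{rates}, because $a^2$ and $b$
are $O_p(n^{-1/4})$. Since $\lambda_1$ and $\lambda_2$ are now free,
\eqref{identity} is maximized at $\lambda_1=\lambda_2=1$, and
\[
R^*_{n,1}=\max_a nM_n(a,0),\qquad R^*_{n,2}=\max_{a,b}nM_n(a,b).
\]
By Lemma~\ref{local}, $nM_n=Q_n(\bt)+o_p(1)$ whenever $\bt=O_p(1)$, and by
Lemma~\ref{mle} this applies to the maximizers. It remains to maximize $Q_n$
over the possible values of $\bt$.

In (a), $\bt=(0,0,t_3)^\tau$ with $t_3\ge0$ arbitrary. The maximum is at
$t_3=W_3^+$, so $R^*_{n,1}=(W_3^+)^2+o_p(1)$.

In (b), $\bt$ ranges over the set
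\begin{equation}\label{surface}
t_2\ge0,\qquad t_3\ge0,\qquad t_1^4=4\sqrt{6n}\;t_2^2\,t_3 .
\end{equation}
Indeed, $t_3$ and $t_2$ determine $|a|$ and $|b|$, and the sign of $ab$ is free.
If $\bt=O_p(1)$, then \eqref{surface} forces $\min(t_2,t_3)=o_p(1)$. Maximizing
$Q_n$ over the other two coordinates gives
\begin{equation}\label{last}
R^*_{n,2}\le W_1^2+\max\{(W_2^+)^2,(W_3^+)^2\}+o_p(1).
\end{equation}
Conversely, for $j=2$ or $3$, take $t_1=W_1$ and $t_j=W_j^++1/\log n$, and solve
\eqref{surface} for the remaining coordinate. That coordinate is $o_p(1)$, so
$Q_n(\bt)=W_1^2+(W_j^+)^2+o_p(1)$. Hence \eqref{last} holds with equality. Both
limits follow from $\bW\conD\bw$. \qed

\end{document}
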